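\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,booktabs,cite}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\medskipamount

\def\a{\alpha}\def\b{\beta}
\def\ad{{\dot\alpha}}\def\bd{{\dot\beta}}
\def\pa{\partial}
\def\Sg{\Sigma}\def\Sd{\bar\Sigma}\def\Pd{\bar\Phi}
\def\D{{\rm D}}\def\Dd{\bar{\rm D}}
\def\bD{\mathbf{D}}\def\bDd{\bar{\mathbf{D}}}\def\bP{\mathbf{P}}
\def\A{\mathcal{A}}\def\Ah{\hat{\mathcal{A}}}\def\B{\mathcal{B}}
\def\J{\mathcal{J}}\def\T{\mathcal{T}}\def\R{\mathcal{R}}\def\F{\mathcal{F}}
\def\tp{{\mathsf T}}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\sf\bfseries Higher Spin interactions of Complex linear Supermultiplets:\\[2pt]
Complete Set of Cubic Vertices and All-Order Gauge Invariance}\\[10mm]
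ABSTRACT\\[4mm]
\parbox{142mm}{We classify the cubic vertices between a massless $4D$, $\mathcal N=1$
supermultiplet of superspin $Y\geq3/2$ and any number of free scalar supermultiplets,
complex linear or chiral, of arbitrary masses. No ansatz and no bound on the number of
derivatives are imposed. Up to field redefinitions every vertex is fixed by one flavour
matrix. In particular, a single massless complex linear superfield has exactly one real
vertex for each half-integer superspin, one complex vertex for each even superspin and
none for odd superspin. We then couple massless complex linear superfields to the whole
tower of external gauge superfields, of half-integer and integer superspin. We prove that
the cubic action is invariant to all orders in the coupling constant under a non-linear
gauge symmetry whose algebra closes. The duality with the chiral theory also holds to all
orders. It inverts the kinetic operator, and the known relative sign $(-1)^{s+1}$ of the
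two charges is the first term of this inversion.}
\end{center}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In \cite{KKvU} Koutrolikos, Ko\v{c}\'{i} and von Unge applied Noether's procedure to a free
complex linear superfield $\Sg$. From an ansatz for its first order transformation they
obtained cubic vertices with the half-integer superspin supermultiplets $(s+1,s+1/2)$, and
with no others. They also observed that the duality to a chiral superfield multiplies the
coupling constant $g$ by $(-1)^{s+1}$. Their analysis stops at order $g$.

The list of known vertices is by now longer. For chiral superfields, half-integer superspin
supercurrents were given in \cite{KMT,BGK1,HK1} and integer superspin ones in
\cite{HK2,BHK,BGK2}. Reference \cite{BHK} allows an arbitrary mass matrix and works in
anti-de Sitter space. The massless supercurrents of both types carry over to $\Sg$ by duality
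\cite{BHK,Hutomo}, so the selection rule of \cite{KKvU} is a property of its ansatz. These
works construct supercurrents, but do not prove that the resulting list of vertices is
complete. The light-cone classification \cite{Metsaev} is restricted to massless
supermultiplets and includes vertices with no known covariant form \cite{KZ}. Beyond order
$g$, the coupling of a chiral superfield to the tower of external half-integer superspin
superfields was proposed in \cite{KMT} and constructed in \cite{KPR}, along the lines of
the bosonic theory \cite{Segal,BJM}. An $\mathcal N=2$ extension is sketched in \cite{KR}.
We are not aware of a corresponding result for $\Sg$, or for the duality.

The aim of this paper is to (\emph{i}) determine all cubic vertices modulo field
redefinitions, (\emph{ii}) complete the coupling of $\Sg$ to all orders in $g$, integer
superspins and flavour included, and (\emph{iii}) extend the duality to all orders.

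For the first problem we use the familiar fact that a gauge parameter which leaves the gauge
field unchanged defines a rigid symmetry of matter \cite{BBvD,BBH}. We prove that this
symmetry determines the vertex, and that supersymmetry leaves only one flavour matrix
undetermined. The result is Table \ref{table}. It shows that the known types of supercurrents
give all vertices, and also that some vertices in the literature are trivial. For the other
two problems we adapt the idea of \cite{Segal,KPR} of treating the gauge fields as
coefficients of a kinetic operator. We find that the cubic action needs no higher vertices,
and that the dual chiral theory has the inverse kinetic operator.

The presentation is arranged as follows. In \textsection\ref{Setup} we define the problem.
In \textsection\ref{Currents} we derive the supercurrents in a compact form and check that
their vertices are non-trivial. In \textsection\ref{Class} we prove that there are no other
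vertices. In \textsection\ref{Complete} we show that the massless supercurrents generate all
bilinears. This is used in \textsection\ref{AllOrders} to construct the non-linear gauge
symmetry and in \textsection\ref{Duality} to perform the duality. The results are collected
in \textsection\ref{Summary}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher spin supermultiplets and cubic vertices}\label{Setup}

We follow the conventions of \cite{GGRS}, with $\{\D_\a,\Dd_\ad\}=i\pa_{\a\ad}$. A tensor
with $k$ symmetric undotted and $l$ symmetric dotted indices has \emph{type} $[k,l]$ and
\emph{imbalance} $d=k-l$. We contract its indices with commuting spinors
$\zeta^\a,\bar\zeta^\ad$ and define
\be
\begin{gathered}
\bD=\zeta^\a\D_\a~,\qquad \bDd=\bar\zeta^\ad\Dd_\ad~,\qquad \bP=\{\bD,\bDd\}~,\\
\nabla=\epsilon^{\a\b}\D_\a\frac{\pa}{\pa\zeta^\b}~,\qquad
\bar\nabla=\epsilon^{\ad\bd}\Dd_\ad\frac{\pa}{\pa\bar\zeta^\bd}~,
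\end{gathered}
\ee
where $\epsilon^{12}=\epsilon_{12}=1$. In a conservation equation for a superfield without
undotted (dotted) indices, $\nabla$ ($\bar\nabla$) is understood to mean $\D^2$ ($\Dd^2$).
A dot between tensors denotes full contraction, and $\approx$ denotes equality modulo the
free matter equations.

The matter consists of $N$ complex linear superfields,
\be
S_0=-\int d^8z~\Sd_i\Sg^i~,\qquad \Dd^2\Sg^i=0~,\qquad \D_\a\Sg^i\approx0~.
\ee
On-shell $\Phi_i=\Sd_i$ is a massless chiral superfield. Up to the end of
\textsection\ref{Class} we also allow massive scalar supermultiplets, in any off-shell
description. After the mass matrix is diagonalized they obey
$\Dd^2\Pd^i\approx-m\Phi_i$ with $m>0$, and $N$ denotes the number of supermultiplets of the
mass under discussion. The physical components are $A=\Pd|$, $\bar A=\Phi|$,
$\psi_\a=\D_\a\Phi|$ and $\bar\psi_\ad=\Dd_\ad\Pd|$.

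The massless gauge supermultiplets \cite{KSP,KS,GK} couple to a supercurrent $\J$ and a
supertrace $\T$. There are two cases:
\begin{enumerate}
\item For $Y=s+1/2$ the supercurrent is real, has type $[s,s]$ and couples to a real
superfield $H$. In the longitudinal formulation with $s\geq2$, gauge invariance is
equivalent to \cite{HK1}
\be\label{ceH}
\bar\nabla\J\approx\big(\bD\bDd+(s-1)\bP\big)\T~,\qquad \bar\nabla\T=0~,
\ee
with $\T$ of type $[s-1,s-2]$. For $s=1$ this is replaced by the Ferrara--Zumino equation
$\bar\nabla\J\approx\bD\T$ with chiral $\T$.
\item For $Y=s\geq2$ the supercurrent has type $[s,s-1]$ and couples to a complex superfield
$\Psi$. Gauge invariance is equivalent to \cite{BGK2}
\be\label{ceP}
\D^2\J\approx\bD\T~,\qquad\bar\nabla\J\approx0~,
\ee
with $\T$ real, of type $[s-1,s-1]$.
\end{enumerate}
After algebraic gauge fixing and elimination of the auxiliary fields, the free gauge
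supermultiplet reduces to a Fronsdal and a Fang--Fronsdal field, of spins $Y$ and $Y+1/2$ in
some order \cite{KSP,KS,GK}. We denote this pair by $h$ and its gauge transformation by
$\delta_0h=R\xi$. The physical matter fields are denoted by $\phi$ and their free equations
by $E\phi=0$.

By a \emph{cubic vertex} we mean a real, Poincar\'e invariant functional $S_1[h,\phi]$ which
is linear in $h$, quadratic in $\phi$, contains finitely many derivatives and obeys
Noether's condition
\be\label{Noether}
S_1[R\xi,\phi]=-\int d^4x~E\phi\cdot\Lambda_\xi\phi~.
\ee
Here $\delta_1\phi=\Lambda_\xi\phi$ is local, covariant and linear in $\xi$ and $\phi$. Parity is
not assumed. A vertex is \emph{trivial} if it is proportional to the free equations of $h$ or
$\phi$, so that a local redefinition of the component fields removes it. It is
\emph{supersymmetric} if its variation under the free supersymmetry transformations is trivial.

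This definition covers the vertices of every superspace formulation. Indeed, Noether's
condition allows us to absorb the pure gauge components in a redefinition of the matter,
and terms with auxiliary fields are proportional to equations of motion.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Supercurrents and conservation equations}\label{Currents}

In this section we construct the vertices which will turn out to be the only ones.
Supercurrents of these types are known \cite{KMT,BGK1,HK1,HK2,KKvU,BHK,BGK2}. We include a
short derivation because the precise conditions on the flavour matrices matter.

In a product of two superfields, let $u$ and $v$ stand for $\bP$ acting on the first and on
the second factor. Consider the polynomials
\be
a_s(u,v)=\frac{(-1)^{s+1}}{\binom{2s+1}{s}}\sum_{p=0}^s(-1)^p\binom sp^2u^pv^{s-p}~,\qquad
b_s=\frac{(\pa_u-\pa_v)a_s}{s+1}~.
\ee
Comparison of coefficients and Vandermonde's identity give
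\begin{gather}
\pa_va_s=-\pa_u(ub_s)~,\quad \pa_ua_s=\pa_v(vb_s)~,\quad
\pa_u(u\pa_ua_s)+\pa_v(v\pa_va_s)=0~,\label{ab}\\
a_s(u,-u)=-\tfrac{s+1}{2s+1}\,u^s~,\qquad b_s(u,-u)=-\tfrac{s}{2s+1}\,u^{s-1}~.\label{abval}
\end{gather}
For a homogeneous polynomial $f(u,v)$ we write
\be
\langle f\rangle_{ij}=\pa_uf~\bD\Phi_i\,\Phi_j+\pa_vf~\Phi_i\,\bD\Phi_j~.
\ee
Chirality alone implies $\bar\nabla\langle f\rangle=0$, because
$\pa_u\pa_vf=\pa_v\pa_uf$, and $\bDd\langle f\rangle=(\deg f)\,f\,\Phi\Phi$. The two series
of supercurrents are
\be\label{JI}
(J_s)^i{}_j=a_s\,\Pd^i\Phi_j+b_s\,\bDd\Pd^i\,\bD\Phi_j~,\qquad
(I_s)_{ij}=\langle a_s\rangle_{ij}~~(s\geq1)~,\qquad (I_0)_{ij}=\Phi_i\Phi_j~.
\ee
The matrix $J_s$ is Hermitian and $I_s^\tp=(-1)^sI_s$. With $\Pd$ replaced by $\Sg$, $J_s$
is the minimal supercurrent of \cite{KKvU}, normalization included.

Define $F$ by $\Dd_\ad\Dd_\bd\Pd=\epsilon_{\ad\bd}F$, so that $F$ is proportional to
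$m\Phi$ on-shell. The Leibniz rule and the Schouten identity give, for $s\geq1$,
\be\label{divJ}
\begin{split}
\bar\nabla J_s={}&(v\pa_ub_s-\pa_ua_s)\,\bD F\,\Phi+(s+1)\,b_s\,F\,\bD\Phi\\
&+\big(\pa_va_s+\pa_u(ub_s)\big)\,\epsilon^{\ad\bd}\,\Dd_\ad\Pd~i\zeta^\b\pa_{\b\bd}\Phi~.
\end{split}
\ee
By (\ref{ab}) the second line vanishes, and the first line is on-shell a constant times
$m\langle vb_s-a_s\rangle$. For $m=0$ one finds in the same way that $\nabla\langle f\rangle$
is proportional to $[\pa_u(u\pa_uf)+\pa_v(v\pa_vf)]\,\D^\a\Phi\,\D_\a\Phi$ on-shell.
Therefore, in the massless theory
\be\label{cons}
\nabla J_s\approx\bar\nabla J_s\approx0~~(s\geq0)~,\qquad
\nabla I_s\approx\bar\nabla I_s\approx0~~(s\geq1)~,\qquad \Dd_\ad I_0\approx0~.
\ee
Thus $\J={\rm tr}\,CJ_s$ with Hermitian $C$ solves (\ref{ceH}), and $\J=C^{ij}(I_s)_{ij}$ with
complex $C=(-1)^sC^\tp$ solves (\ref{ceP}). In both cases $\T=0$.

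Now let $m>0$. For $Y=s+1/2$ we again take $\J={\rm tr}\,CJ_s$, with a Hermitian $C$ that obeys
$C^\tp=(-1)^{s+1}C$. Only the part of $vb_s-a_s$ with $f(v,u)=(-1)^{s+1}f(u,v)$ then
contributes to (\ref{divJ}). A polynomial of degree $s$ with this property vanishes at
$v=-u$, hence it equals $(u+v)\tau$ with $\deg\tau=s-1$. Since
\be
\big(\bD\bDd+(s-1)\bP\big)\langle\tau\rangle=(s-1)\,\langle(u+v)\tau\rangle~,
\ee
equation (\ref{ceH}) holds with $\T$ proportional to $m\,{\rm tr}\,C\langle\tau\rangle$. For
$s=1$, $\tau$ is a constant and $\T$ is proportional to $mC^{ij}\Phi_i\Phi_j$. For $Y=s$ we use
$\D^2(\bD\Phi_i\,\Phi_j)=\bD\Phi_i\,\D^2\Phi_j-\D^2\Phi_i\,\bD\Phi_j$. It shows that
\be\label{massiveI}
\J=C^{ij}\,\bP^{s-1}\bD\Phi_i\,\Phi_j~,\qquad
\T=-m\,C^{ij}\big(\bP^{s-1}\Phi_i\,\Pd_j-\bP^{s-1}\Pd_i\,\Phi_j\big)
\ee
solve (\ref{ceP}) when $i^sC$ is real. We again impose $C^\tp=(-1)^sC$.

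It remains to check that these vertices are non-trivial for $C\neq0$. Let $\simeq$ denote
equality up to terms $\bD(\dots)$ and $\bDd(\dots)$, which include $\bP(\dots)$. From
(\ref{abval}),
\be\label{lead}
J_s\simeq-\bP^s\Pd\,\Phi~,\qquad I_s\simeq-\tfrac{s(s+1)}{2s+1}\,\bP^{s-1}\bD\Phi\,\Phi~.
\ee
A trivial vertex vanishes on any three complex plane wave solutions of zero total momentum.
The gauge field of spin $Y+1/2$ is the totally symmetric $\theta\bar\theta$ component of $H$ or
$\Psi$. Give it a polarization which is a product of fixed spinors $\zeta,\bar\zeta$ and the
momentum $k=\zeta\tilde\lambda$, with $\tilde\lambda$ independent of $\bar\zeta$. The
remaining components have too few indices to carry this helicity, so they vanish. The
vertex is then proportional to $\bD\bDd\J|$ evaluated at these $\zeta,\bar\zeta$.

The total $\bP$ vanishes on this configuration, so the terms omitted in (\ref{lead}) drop out.
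For two scalar waves, respectively one spinor and one scalar wave, we are left with non-zero
multiples of
\be
C^j{}_i\,\bP^{s+1}A^i\,\bar A_j\quad(Y=s+\tfrac12)~,\qquad
C^{ij}\,\bP^s(\zeta^\a\psi_{\a i})\,\bar A_j\quad(Y=s)~.
\ee
Take the matter momenta to be $p=\mu\tilde\lambda+\beta\,\zeta\bar\zeta$ and $-p-k$, with $\mu$
independent of $\zeta$. Since $p\cdot k=0$, one choice of $\beta$ puts both on the mass shell.
Moreover $\bP\neq0$ on the first wave, so the above expressions do not vanish.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classification of cubic vertices}\label{Class}

In this section we prove the following statement. \emph{For $Y\geq3/2$, every supersymmetric
cubic vertex is the sum of a trivial vertex and of vertices of \textsection\ref{Currents}, one
for each value of the mass, with uniquely determined matrices $C$.} The number of real
coupling constants is therefore the one shown in Table \ref{table}.

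\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
 & $m=0$ & $m>0$\\
\midrule
$Y=s+1/2$, $s\geq1$ & $N^2$ & $\tfrac12N\big(N-(-1)^s\big)$\\[3pt]
$Y=s$, $s\geq2$ & $N\big(N+(-1)^s\big)$ & $\tfrac12N\big(N+(-1)^s\big)$\\
\bottomrule
\end{tabular}
\caption{Number of real coupling constants for $N$ scalar supermultiplets of mass $m$. No
vertex connects different masses.}\label{table}
\end{table}

We need two standard facts about a free gauge field of spin $j$. They are proved for bosons
in \cite{BB}. For fermions see appendix B of \cite{HLR}, and for their two-component form
see section 2 of \cite{KZ}.
\begin{enumerate}
\item[(F1)] Modulo the field equations, a gauge invariant expression linear in the field is a
combination of symmetrized derivatives of the Weyl tensors. These have imbalance $\pm2j$.
\item[(F2)] The formal power series solutions of $R\xi=0$, called \emph{Killing parameters},
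contain each type $[k,l]$ with $k+l=2j-2$ exactly once. Those of imbalance $d$ are
homogeneous polynomials in $x$ of degree $\lfloor|d|/2\rfloor$.
\end{enumerate}
For the supermultiplet $h$, the Killing parameters thus form a sum of irreducible Lorentz
representations $K_d$, one for each integer $d$ with $|d|\leq2Y-1$. Even $d$ belongs to the
boson and odd $d$ to the fermion.

\subsection{A vertex is determined by its rigid symmetry}

If $\xi$ is a Killing parameter, (\ref{Noether}) says that $\Lambda_\xi$ is a symmetry of the
free matter action. Let $\rho(\xi)$ be its restriction to the solutions of $E\phi=0$.

The map $\rho$ depends only on the vertex. The difference of two choices of $\Lambda_\xi$ is
a symmetry of the free matter action for every $\xi$. For $\xi$ of compact support it maps
solutions to solutions of compact support, which vanish. By locality it vanishes on
solutions for all $\xi$. For a trivial vertex we can choose a $\Lambda_\xi$ that depends on
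$\xi$ only through $R\xi$, hence $\rho=0$.

We now prove the converse. A combination of derivatives of $\xi$ vanishes on all Killing
parameters if and only if it is a combination of derivatives of $R\xi$. This is linear
algebra on Taylor coefficients, and the same holds for $\phi$ and $E\phi$. Therefore
$\rho=0$ implies
\be
\Lambda_\xi\phi=Z[R\xi]\phi+B_\xi E\phi
\ee
with local operators $Z$ and $B_\xi$. They can be chosen covariant, because finite
dimensional Lorentz representations are completely reducible. Only the graded symmetric part
$B^+_\xi$ contributes to (\ref{Noether}). For a Killing parameter (\ref{Noether}) gives
$EB_\xi^+E=0$, hence $B^+_\xi=0$. It follows that $B_\xi^+=B'[R\xi]$ for all $\xi$.
Consequently the equivalent vertex
\be
S_1'=S_1+\int d^4x~E\phi\cdot\big(Z[h]\phi+B'[h]E\phi\big)
\ee
vanishes identically for $h=R\xi$.

Write $S_1'=\int d^4x~\phi\cdot X[h]\phi$ with a graded symmetric differential operator $X$.
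Then $X[R\xi]=0$, so every coefficient of $X$ is gauge invariant. By (F1) the coefficients
have $|d|\geq2Y\geq3$, modulo field equations. The on-shell derivatives of $\phi$ have
$|d|\leq1$, so their products with an undifferentiated $\phi$ have $|d|\leq2$. No Lorentz
scalar can be formed from the two. Hence $S_1'$ is trivial, and \emph{two vertices are
equivalent if and only if they have the same $\rho$}.

\subsection{Consequences of supersymmetry}

Supersymmetry maps pure gauge fields to pure gauge fields, $Q(R\xi)=R(Q\xi)$. It turns a
fermionic parameter into a bosonic one without derivatives, and a bosonic parameter into a
fermionic one with one derivative (see section 2.3 of \cite{KZ}). By (F2), $Q$ and $\bar Q$
therefore lower $|d|$ by one and annihilate $K_0$. Since $Q$ changes only the number of
undotted indices and $\bar Q$ only that of dotted ones, their action on $K_2$ and $K_1$ is
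\be\label{chains}
\begin{aligned}
Y=s+\tfrac12:\quad&K_2=[s+1,s-1]\xrightarrow{~Q~}K_1=[s,s-1]\xrightarrow{~\bar Q~}K_0=[s,s]~,\\
Y=s:\quad&K_2=[s,s-2]\xrightarrow{~\bar Q~}K_1=[s,s-1]\xrightarrow{~Q~}K_0=[s-1,s-1]~.
\end{aligned}
\ee
At each step the other supercharge acts as zero. The arrows are non-zero, because their
composition is the translation $\{Q,\bar Q\}$, which does not annihilate $K_2$. By
irreducibility the image of each arrow spans its target.

The supersymmetry variation of $S_1$ also obeys a condition of the form (\ref{Noether}). Its
rigid symmetry is the difference of $\rho(Q\xi)$ and $[Q,\rho(\xi)\}$, and it vanishes when
the variation is trivial. Thus $\rho$ intertwines the actions of the super-Poincar\'e algebra.
We can split it into blocks which map fields of mass $m$ to fields of mass $m'$, and each
block has this property. If a block vanishes on all $K_{d'}$ with $|d'|<|d|$, its values on
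$K_d$ commute, in the graded sense, with translations and supercharges.

A translation invariant operator preserves momentum, so it cannot connect two different mass
shells. By induction on $|d|$, all blocks with $m\neq m'$ vanish.

For $m=m'>0$, the supercharges act irreducibly on the four plane waves of one supermultiplet
with a given momentum $p$. By Schur's lemma an operator that commutes with them is a flavour
matrix, polynomial in $p$. Polynomials on the mass shell have $d=0$. Hence the block is
determined by its restriction to $K_0$, which reads
\be
\delta A=M\,\xi\cdot\pa^{j-1}A~,\qquad\delta\bar A=M\,\xi\cdot\pa^{j-1}\bar A~,
\ee
where $j$ is the integer spin in $h$. The same matrix $M$ appears twice, so it is real. A
constant coefficient symmetry of the scalar action is an antisymmetric operator, so
$M^\tp=(-1)^jM$. The number of such matrices is the entry of Table \ref{table} for $m>0$.

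\subsection{Massless matter}

For $m=m'=0$ we put $p_{\a\ad}=\lambda_\a\tilde\lambda_\ad$. A plane wave is described by the
amplitudes $A,\bar A,\eta,\bar\eta$, where $\psi_\a=\lambda_\a\eta$ and
$\bar\psi_\ad=\tilde\lambda_\ad\bar\eta$. Assign to them the heights $0,0,1,-1$. The
supercharges are $Q_\a=\lambda_\a e$ and $\bar Q_\ad=\tilde\lambda_\ad\bar e$, where
\be
e:~~\eta\to\bar A~,~~A\to\bar\eta~,\qquad\qquad\bar e:~~\bar\eta\to A~,~~\bar A\to\eta~.
\ee
Each arrow is a non-zero multiple of the unit flavour matrix.

A translation invariant differential operator on solutions is a matrix of polynomials in
$\lambda,\tilde\lambda$. In an entry that lowers the height by $n$, the degree in $\lambda$
exceeds that in $\tilde\lambda$ by $n$. Therefore, if $\rho$ takes translation invariant
values on $K_d=[k,l]$, Lorentz covariance gives
\be
\rho(\xi)=(\xi\cdot\lambda^k\tilde\lambda^l)\,w_d~,
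\ee
with a constant matrix $w_d$ that lowers the height by $d$. This always applies to $K_0$ and
$K_{\pm1}$, which consist of constants. We draw two conclusions.

(\emph{i}) If $\rho$ vanishes on $K_0$ and on $\bar QK_2$, it vanishes on $K_2$. In this case
$w_2$ is defined and commutes with $\bar e$. Its only block is $\eta\to\bar\eta$. But
$\bar ew_2$ maps $\eta\to A$, while $w_2\bar e$ maps $\bar A\to\bar\eta$. Hence $w_2=0$.

(\emph{ii}) If $\rho$ vanishes on $K_0$, $K_1$ and $K_2$, it vanishes identically. It vanishes on
$K_{-1}$ and $K_{-2}$ by reality. No matrix changes the height by more than two, so the claim
follows by induction on $|d|$.

Let $Y=s+1/2$ and suppose that $w_0=0$. Since $\bar QK_2=0$, (\emph{i}) gives $\rho(K_2)=0$.
Then (\ref{chains}) gives $\rho(K_1)=0$, and $\rho=0$ by (\emph{ii}). So $w_0$ determines the
vertex. It commutes with $e$ and $\bar e$. This forbids the blocks $A\leftrightarrow\bar A$
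and expresses the spinor blocks through the scalar ones. We are left with
$\delta A=iM\,\xi\cdot(i\pa)^sA$ and its conjugate. Invariance of the scalar action makes $M$
Hermitian, which gives at most $N^2$ real parameters.

Let $Y=s$ and suppose that $w_1=0$. Then $\rho(K_0)=0$ by (\ref{chains}), $\rho(K_2)=0$ by
(\emph{i}), and $\rho=0$ by (\emph{ii}). So $w_1$ determines the vertex. Since $\bar QK_1=0$, it
anticommutes with $\bar e$. This removes its blocks $\eta\to\bar A$ and $A\to\bar\eta$, and makes
the block $\bar A\to\bar\eta$ a fixed multiple of the block $M^{ij}:\eta_j\to A^i$.

The cancellation of the $\bar A\psi$ terms in the variation of the free action makes the same
block $\bar A\to\bar\eta$ a fixed non-zero multiple of $M^\tp$. Hence $M^\tp=\gamma_sM$, with a
number $\gamma_s$ that does not depend on $N$. To find it, take the vertex generated by
$C^{ij}(I_s)_{ij}$ for $N=2$. It is non-trivial, so its $M$ is non-zero, and $M$ is a multiple
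of $C$ by $U(2)$ covariance. Thus $\gamma_s=(-1)^s$, which gives at most $N(N+(-1)^s)$ real
parameters.

In every case the upper bound equals the number of independent vertices constructed in
\textsection\ref{Currents}. This proves the statement made at the beginning of the section.

As an application, consider the supercurrent $\Phi\,\pa^{s-1}\D\Phi$ of a single massless
superfield, which was shown in \cite{BGK2} to generate a gauge invariant vertex for every
$s\geq2$. According to Table \ref{table}, this vertex is trivial for odd $s$. For even $s$ it
is equivalent to a multiple of the vertex generated by $I_s$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completeness of the supercurrents}\label{Complete}

From now on the matter is massless. We define $J_s$ and $I_s$ off-shell by (\ref{JI}), with
$\Pd$ replaced by $\Sg$ and $\Phi$ by $\Sd$, and we include all $s\geq0$. The all-order
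construction needs the following superspace version of the Flato--Fronsdal decomposition
\cite{FF}:
\begin{enumerate}
\item[(a)] On-shell, every bilinear in the covariant derivatives of $\Sg,\Sd$ is a combination of
covariant derivatives of $J_s$, $I_s$ and $\bar I_s$.
\item[(b)] Every linear on-shell relation among these derivatives follows from (\ref{cons}).
\end{enumerate}

To prove (a), move all derivatives to the first factor, at the cost of total derivatives.
The independent on-shell derivatives of $\Sg$ are the components of $\bP^k\Sg$ and
$\bP^k\bDd\Sg$, and similarly for $\Sd$. Moreover
\be
\bP^k\bDd\Sg\,\Sd\approx\bDd(\bP^k\Sg\,\Sd)~,\qquad
\bP^{k+1}\Sd\,\Sd\approx\bDd(\bP^k\bD\Sd\,\Sd)~.
\ee
This leaves $\bP^s\Sg\,\Sd$, $\Sd\Sd$ and
$\bP^{s-1}\bD\Sd_i\,\Sd_j\simeq(-1)^s\bP^{s-1}\bD\Sd_j\,\Sd_i$, together with their conjugates.
By (\ref{lead}) these are the supercurrents, up to total derivatives. The total derivatives
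act on bilinears of lower dimension, so (a) follows by induction.

To prove (b) we count, with weight $t$ for a spinor derivative and $t^2$ for a spacetime
derivative. The on-shell derivatives of one superfield are counted by $(1+t)^2/(1-t^2)^3$.
The bilinears in two distinguishable superfields are therefore counted by
\be\label{bil}
\frac1{(1-t^2)^4}\,\frac{(1+t)^2}{(1-t)^2}~.
\ee
Let $\F$ be a superfield of type $[k,l]$ subject only to $\nabla\F=\bar\nabla\F=0$. These
conditions imply $\D^2\F=\Dd^2\F=0$. Modulo terms with fewer spinor derivatives, every
derivative of $\F$ is thus a spacetime derivative of $\F$, $\bD\F$, $\bDd\F$ or $\bD\bDd\F$. In
the same sense, each of these four is divergence free whenever it has indices of both
kinds. This follows from $\{\nabla,\bar\nabla\}\F=0$ for $k,l\geq1$, from $[\Dd^2,\D^\a]\F_\a=0$
for type $[1,0]$, and from $[\D^2,\Dd^2]\F=0$ for type $[0,0]$.

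The derivatives of a divergence free tensor of type $[k,l]$ are counted by
$[(k+1)(l+1)-kl\,t^2]/(1-t^2)^4$. Summing over the four tensors, we find that the derivatives
of $\F$ are bounded, coefficient by coefficient, by $n_{k,l}/(1-t^2)^4$, where
\be
n_{k,l}=\nu_k\nu_l-t^2\nu_{k-1}\nu_{l-1}~,\qquad\nu_k=k+1+(k+2)t~.
\ee
For the chiral $I_0$ the numerator is $(1+t)^2$. Collecting powers of $t$ gives
\be\label{count}
\sum_{s\geq0}t^{2s}n_{s,s}=(1+t)^2+\sum_{s\geq1}t^{2s-1}n_{s,s-1}
=1+\sum_{r\geq1}4r\,t^r=\frac{(1+t)^2}{(1-t)^2}~.
\ee
By (a), the derivatives of the supercurrents span the bilinears. By (\ref{bil}) and
(\ref{count}), their number modulo (\ref{cons}) does not exceed the number of bilinears in any
dimension. Hence there are no further relations. For $N$ flavours we take the tensor product
with the flavour indices and, in the $\Sd\Sd$ sector, keep the part that is symmetric under
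exchange of the two factors. This proves (b).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gauge invariance to all orders}\label{AllOrders}

We introduce an external gauge superfield for every supercurrent,
$\A=\{H_s,\Psi_s\}_{s\geq0}$, with matrices $H_s=H_s^\dagger$ and $\Psi_s=(-1)^s\Psi_s^\tp$,
and consider the cubic action
\be\label{action}
S=S_0+gS_1[\Sg,\A]~,\qquad
S_1=\int d^8z\sum_{s=0}^\infty\Big\{{\rm tr}\,H_s\cdot J_s+\big(\Psi_s^{ij}\cdot(I_s)_{ij}+c.c.\big)\Big\}~.
\ee
The zeroth order transformations $\delta_0\A=\R\varepsilon$ are the adjoints of the
conservation equations (\ref{cons}),
\be\label{lin}
\delta_0H_s=\bDd L_s+h.c.~,\qquad\delta_0\Psi_s=\bD\Xi_s+\bDd\Omega_s~,
\ee
with unconstrained parameters $\varepsilon=\{L_s,\Xi_s,\Omega_s\}$. For $H_0$ and $\Psi_1$ the
operator $\bDd$ is replaced by $\Dd^2$, and $\delta_0\Psi_0=\Dd^\ad\Omega_\ad$. For $s\geq1$
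these are the transformations of the superconformal prepotentials \cite{KMT}. They contain
those of the massless supermultiplets, whose compensators do not appear in (\ref{action}).

In this section we prove that (\ref{action}) is invariant to all orders in $g$ under a
deformation of (\ref{lin}), and that the gauge algebra closes. We work with formal power
series in $g$. Such a series is called \emph{local} if, at each order, the terms that contain a
given finite set of gauge superfields and parameters are finite in number and have finitely
many derivatives.

For unconstrained $N$-component superfields define the symmetric pairing
\be
(\sigma,\sigma')=\int d^8z~\big(\bar\sigma_i\sigma'^i+\bar\sigma'_i\sigma^i\big)~.
\ee
An \emph{operator} will mean a real-linear differential operator with superfield coefficients,
so it may act on both $\sigma$ and $\bar\sigma$. We call an operator \emph{admissible} if it has
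the form $\Lambda=\Dd^\ad\circ Y_\ad$. Then $\Lambda\sigma$ is complex linear for every $\sigma$.
Let $\Ah$ be the symmetric operator defined by $S_1[\sigma,\A]=\frac12(\sigma,\Ah\sigma)$. The
action takes the form
\be
S=-\tfrac12(\Sg,G\Sg)~,\qquad G=1-g\Ah~.
\ee

We use \textsection\ref{Complete} in two ways. First, choose once and for all an expression
as in (a) for each bilinear, covariant under the Lorentz group and $U(N)$. Off-shell it holds
up to terms that contain derivatives of $\D_\a\Sg$ or $\Dd_\ad\Sd$. Insert it in $(\Sg,X\Sg)$,
for any operator $X$, and integrate by parts. The terms with supercurrents take the form
$S_1$. The others take the form $\int d^8z\,(W^\a\D_\a\Sg+c.c.)$ with $W$ linear in the matter,
which is $(\Sg,\Lambda\Sg)$ for an admissible $\Lambda$. Therefore
\be\label{split}
(\Sg,X\Sg)=S_1[\Sg,\pi(X)]+(\Sg,\kappa(X)\Sg)~,
\ee
where the gauge superfields $\pi(X)$ and the admissible operator $\kappa(X)$ are local and
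linear in the coefficients of $X$. Similarly, (\ref{cons}) gives an admissible
$\Lambda_\varepsilon$ with
\be\label{first}
S_1[\Sg,\R\varepsilon]=(\Sg,\Lambda_\varepsilon\Sg)~.
\ee

Second, let $\B=\mathcal P\varepsilon_1$ be a set of gauge superfields which is local and
linear in an unconstrained superfield $\varepsilon_1$. Suppose that $S_1[\Sg,\B]=0$ for all free
solutions $\Sg$ and all $\varepsilon_1$ of compact support. Varying $\varepsilon_1$ shows that
$\mathcal P^\tp$ annihilates the on-shell supercurrents. By (b) we have
$\mathcal P^\tp=\mathcal Z\R^\tp$ with a local $\mathcal Z$. Hence
\be\label{exact}
\B=\R\varepsilon~,\qquad\varepsilon=\mathcal Z^\tp\varepsilon_1~.
\ee

Now vary (\ref{action}) with $\delta\Sg=g\Lambda\Sg$, where $\Lambda$ is admissible, and apply
(\ref{split}) to $X=\Ah\Lambda$:
\be
\begin{split}
\delta S&=-g(\Sg,\Lambda\Sg)+g^2(\Sg,\Ah\Lambda\Sg)+gS_1[\Sg,\delta\A]\\
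&=g\,S_1\big[\Sg,\delta\A+g\pi(\Ah\Lambda)\big]-g\,\big(\Sg,[\Lambda-g\kappa(\Ah\Lambda)]\Sg\big)~.
\end{split}
\ee
By (\ref{first}) this vanishes if $\Lambda-g\kappa(\Ah\Lambda)=\Lambda_\varepsilon$ and
$\delta\A+g\pi(\Ah\Lambda)=\R\varepsilon$. These equations are solved by
\be\label{full}
\boxed{\begin{gathered}
\delta_\varepsilon\Sg=\sum_{n=0}^\infty g^{n+1}\Lambda_n\Sg~,\qquad
\delta_\varepsilon\A=\R\varepsilon-\sum_{n=0}^\infty g^{n+1}\pi(\Ah\Lambda_n)~,\\
\Lambda_0=\Lambda_\varepsilon~,\qquad\Lambda_{n+1}=\kappa(\Ah\Lambda_n)~.
\end{gathered}}
\ee
Every $\Lambda_n$ is admissible, so the constraint $\Dd^2\Sg=0$ is preserved exactly. Every
step of the recursion is a finite integration by parts, so the transformations are local. The
matter fields do not appear in $\delta_\varepsilon\A$.

Since $\pi$ and $\kappa$ respect the $U(1)$ charge, we may consistently put
$\Psi_s=\Xi_s=\Omega_s=0$. For $N=1$ this shows that the minimal cubic action of \cite{KKvU} is
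gauge invariant to all orders as it stands. The simplest illustration keeps only $H_0$ and
$L_0$. Then $G=1+gH_0$, and (\ref{full}) reduces to $\delta\Sg=-g(\Dd^2L_0)\Sg$ and
$\delta H_0=(1+gH_0)(\Dd^2L_0+c.c.)$.

Next we prove closure. The commutator of two transformations (\ref{full}) is a local
invariance of $S$, linear in $\varepsilon_1$, of the form $\delta\Sg=g\Lambda'\Sg$,
$\delta\A=\B$, with $\Lambda'$ admissible and $\B$ independent of $\Sg$. Take $\varepsilon_1$ and
$\A$ of compact support. On a solution of the full matter equation, invariance gives
$S_1[\Sg,\B]=0$. Every free solution extends to a formal solution of the full equation,
because in components each order requires only the solution of wave, Weyl and algebraic
equations with sources. Thus the lowest non-zero term $g^n\B_n$ of $\B$ obeys
$S_1[\Sg,\B_n]=0$ on all free solutions. By (\ref{exact}), $\B_n=\R\varepsilon^{(n)}$.

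Subtract the transformation (\ref{full}) with parameter $g^n\varepsilon^{(n)}$ and repeat.
This produces a local, field dependent parameter $\varepsilon_{12}$ such that
\be
[\delta_{\varepsilon_1},\delta_{\varepsilon_2}]\,\A=\delta_{\varepsilon_{12}}\A~.
\ee
The remainder is an invariance of $S$ that acts on $\Sg$ alone. It maps solutions to
solutions of compact support, and these vanish order by order in $g$. Hence the algebra closes
off-shell on the gauge superfields and on-shell on $\Sg$.

Finally, nothing more general can be obtained by adding higher vertices. Consider any local
action, quadratic in $\Sg$ and depending on arbitrary external fields, which equals $S_0$ at
$g=0$. Suppose that it has been brought to the form
$S[\Sg,\A]+g^n(\Sg,X\Sg)+O(g^{n+1})$ with $n\geq1$. By (\ref{split}), the substitution
$\Sg\to\Sg+g^n\kappa(X)\Sg$ turns it into
\be\label{univ}
S\big[\Sg,\A+g^{n-1}\pi(X)\big]+O(g^{n+1})~.
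\ee
By induction, a local redefinition of $\Sg$ brings every such action to the form
(\ref{action}), with $\A$ a local function of the original external fields. This applies in
particular to the canonical vertices of \cite{KKvU}, which involve compensators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complex linear - Chiral duality to all orders}\label{Duality}

Let $\sigma^i$ be unconstrained and let $\Phi_i$ be independent chiral superfields. We start
from
\be\label{aux}
S_{\rm aux}=-\tfrac12(\sigma,G\sigma)+(\Pd,\sigma)~.
\ee
The equation of $\Phi$ makes $\sigma$ complex linear and returns (\ref{action}). The equation of
$\sigma$ is $G\sigma=\Pd$, and $G^{-1}=\sum_ng^n\Ah^n$ is local. Eliminating $\sigma$ gives
\be\label{dual}
S_{\rm dual}=\tfrac12(\Pd,G^{-1}\Pd)=\int d^8z~\Pd\Phi+gS_1[\Pd,\A]
+\tfrac{g^2}2(\Ah\Pd,\Ah\Pd)+\dots~.
\ee

The duality preserves the gauge symmetry. Apply (\ref{full}) to (\ref{aux}), with $\sigma$ in
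place of $\Sg$. The second term does not change, because $\delta\sigma$ is complex linear. The
variation of the first term is linear in $\varepsilon$ and vanishes when $\Dd^2\sigma=0$. After
all derivatives are integrated off $\varepsilon$, each term therefore contains a derivative of
$\Dd^2\sigma$ or of $\D^2\bar\sigma$. A further integration by parts writes the variation as
$(\D^2U\sigma,\sigma)$, with a local operator $U$. It is cancelled by
$\delta\Pd=-\D^2U\sigma$, which preserves antichirality. Hence (\ref{dual}) is invariant under
\be
\delta\Pd=-\D^2UG^{-1}\Pd
\ee
together with the same $\delta_\varepsilon\A$ as in (\ref{full}).

The identity (\ref{split}) has a chiral analogue. The on-shell bilinears are the same, and the
terms proportional to the equation of motion now take the form $(\Pd,\D^2W)$. The argument
leading to (\ref{univ}) then shows that a local redefinition of $\Phi$ brings (\ref{dual}) to
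the cubic form
\be
S_{\rm dual}=\int d^8z~\Pd\Phi+gS_1[\Pd,\A']~,\qquad\A'=\A+O(g)~.
\ee
The map $\A\to\A'$ is local and invertible. Thus the cubic complex linear theory and the cubic
chiral theory are dual to all orders, in backgrounds that are related non-linearly. For $N=1$
and $\Psi_s=0$ the latter theory is the flat superspace chiral coupling considered in
\cite{KMT,KPR}.

The relation between the backgrounds takes a closed form when $\Psi_s=0$ and the $H_s$ are
constant. From (\ref{abval}),
\be
\Ah=-\sum_{s=0}^\infty H_s\cdot\Big(\tfrac{s+1}{2s+1}\,\bP^s+\tfrac s{2s+1}\,\bP^{s-1}\bD\bDd\Big)~.
\ee
On antichiral superfields $\bD\bDd=\bP$, so $G$ acts on them as $1+g\,\mathsf h(i\pa)$, with
$\mathsf h(p)=\sum_sH_s\cdot p^s$. An integration by parts in (\ref{dual}) gives
\be
S_{\rm dual}=\int d^8z~\Pd\,\big[1+g\,\mathsf h(-i\pa)^\tp\big]^{-1}\Phi~.
\ee
With the normalization of the chiral supercurrents used in \cite{KKvU}, the cubic chiral action
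in a constant background $H^{(\Phi)}_s$ is
$\int d^8z~\Pd\,[1+g\,\mathsf h^{(\Phi)}(i\pa)]\Phi$. Terms proportional to $p^2$ are removed by
a redefinition of $\Phi$ that does not affect the remaining terms on $p^2=0$. Therefore
\be\label{charge}
1+g\,\mathsf h^{(\Phi)}(p)=\big[1+g\,\mathsf h(-p)^\tp\big]^{-1}\qquad\text{on}~~p^2=0~.
\ee
Regarding each $H_s$ as a polynomial in $\zeta,\bar\zeta$, this reads
\be\label{expand}
H^{(\Phi)}_s=(-1)^{s+1}\Big[H_s-g\sum_{r=0}^sH_rH_{s-r}+\dots\Big]^\tp~.
\ee
The first term is the sign found in \cite{KKvU}. One factor of $-1$ comes from the inversion of
the kinetic operator. The factor $(-1)^s$ comes from the reversal of momentum, since the duality
identifies $\Sg$ with $\Pd$. At higher orders the duality mixes different superspins.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and discussion}\label{Summary}

We have determined all cubic interactions of two scalar supermultiplets with a massless
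supermultiplet of superspin $Y\geq3/2$ in flat space. The outcome is:
\begin{enumerate}
\item[1.] A vertex is fixed, up to field redefinitions, by the rigid symmetries that it assigns to
the Killing parameters. Supersymmetry reduces these data to one flavour matrix for each mass.
The complete count is Table \ref{table}, and representatives are generated by (\ref{JI}) and
(\ref{massiveI}).
\item[2.] For one massless complex linear superfield, the vertex of \cite{KKvU} is the only one for
each half-integer superspin. There is in addition exactly one complex vertex for each even
superspin. All vertices with odd superspin are trivial.
\end{enumerate}
For massless complex linear superfields coupled to the whole tower of gauge superfields we found:
\begin{enumerate}
\item[3.] The cubic action (\ref{action}) is invariant to all orders under (\ref{full}). The algebra
closes off-shell on the gauge superfields and on-shell on the matter.
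\item[4.] Every perturbative coupling that is quadratic in $\Sg$ can be brought to this form.
\item[5.] The duality with the chiral theory holds to all orders and inverts the kinetic operator.
In constant backgrounds it is given by (\ref{charge}), whose linearization is the sign rule
$(-1)^{s+1}$.
\end{enumerate}

The scope of these statements should be kept in mind. The redefinitions in
\textsection\ref{Class} act on component fields and need not be manifestly supersymmetric. The
bound $Y\geq3/2$ excludes spin one, whose field strength can couple directly to a spinor
bilinear. In \textsection\ref{AllOrders} and \textsection\ref{Duality} the gauge superfields are
external, as in \cite{Segal,KPR}, and the results hold as formal power series. We do not claim
that the free massless higher spin actions can be completed so as to share the symmetry
(\ref{full}), which would face the usual flat space obstructions \cite{Weinberg}. A natural
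candidate for an invariant gauge action is the one induced by the matter. Its construction for
the full tower, including the integer superspins, is left open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
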